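\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ph}{\varphi}
\newcommand{\co}{\operatorname{co}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Upper tree estimates, renorming, and factorization]{$\xi$-Asymptotically uniformly smooth norms with arbitrary modulus and factorization of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every ordinal $\xi$ and every Orlicz function $\ph$, we show that an operator can be renormed to have $\xi$-modulus of asymptotic smoothness at most $\ph(C\sigma)$ exactly when it satisfies $\xi$-$h_\ph$ upper tree estimates. The renorming can be taken almost isometric, at an optimal cost.

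We then determine the functions $\ph$ for which every such operator on a separable space factors through a Banach space with the same modulus. In particular, an operator on a separable space satisfies $\xi$-$\ell_p$ upper tree estimates if and only if it factors through a space which is $\xi$-$p$-asymptotically uniformly smooth with constant $1$, and likewise for $c_0$. We show that separability is needed both for the factorization and for the constant.
\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03, 46B06; Secondary: 46B45, 47L20.}
\thanks{\textit{Key words}: Asymptotic uniform smoothness, weakly null trees, Orlicz functions, factorization.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Szlenk index decides whether a space or an operator has an equivalent $\xi$-asymptotically uniformly smooth ($\xi$-AUS) norm (\cite{KOS}, \cite{R}, \cite{LPR}, \cite{CD}), and its growth gives the supremum of the possible power types (\cite{GKL}, \cite{C3}). The question of which power types are attained was settled by Causey \cite{C}; see \cite{C4} for $\xi=0$. His theorem says that an operator has an equivalent $\xi$-$p$-AUS (resp.\ $\xi$-asymptotically uniformly flat) norm if and only if it satisfies $\xi$-$\ell_p$ (resp.\ $\xi$-$c_0$) upper tree estimates. Later work (\cite{C5}, \cite{CFL}) describes the neighboring power type classes, which are defined by trees with finitely many levels. We strengthen Causey's theorem in two ways. We extend it to all moduli, and for separable domains we replace the renorming of the range by a factorization through a smooth Banach space.

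We begin with the renorming theorem. The terminology is explained in Sections 2 and 3. Here an Orlicz function may vanish near $0$, and $\xi$-$\ph$-AUS means that the modulus $\varrho_\xi(\sigma,\cdot)$ is at most $\ph(C\sigma)$ for some $C$. A $\xi$-tower is a weakly null tree with infinitely many levels of order $\omega^\xi$. A selection consists of one convex combination from each level of a branch.

\begin{theorem}\label{A}
Let $\xi$ be an ordinal, $\ph$ an Orlicz function with $\ph(1)=1$, and $A:X\to Y$ an operator. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an equivalent norm on $Y$ for which $A$ is $\xi$-$\ph$-AUS.
\item $A$ satisfies $\xi$-$h_\ph$ upper tree estimates.
\item Every normal $\xi$-tower in $X$ has a selection $(u_i)$ such that $(Au_i)$ is dominated by the basis of $h_\ph$, with a constant which may depend on the tower.
\item There is $C>0$ such that for every $\ee>0$ there is a norm $|\cdot|$ on $Y$ with $\|\cdot\|\le|\cdot|\le(1+\ee)\|\cdot\|$ and
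$$\varrho_\xi\bigl(\sigma,A:X\to(Y,|\cdot|)\bigr)\le\ee\,\ph\bigl(C(1+\ee^{-1})\sigma\bigr)\qquad(\sigma\ge0).$$
\end{enumerate}
Any constant which works in (ii) works in (iv).
\end{theorem}

The main theorem of \cite{C} is the equivalence of (i) and (ii) for $\ph(\sigma)=\sigma^p$ and $\ph(\sigma)=\max\{0,2\sigma-1\}$. For every $\xi$ and $\ph$, the dependence on $\ee\le1$ in (iv) is optimal up to absolute constants (Remark \ref{sharp}).

An operator which factors through a $\xi$-$\ph$-AUS space clearly satisfies (ii), and one may ask for the converse. For $\xi=0$ and $\ph(\sigma)=\sigma^p$, Zheng (\cite{Z1}, \cite{Z2}) proved factorization theorems of this kind under lower estimates on the domain. He also showed that an operator with $c_0$ upper tree estimates on a space with separable dual factors through a subspace of $c_0$. The transfinite factorization theorems of Brooker \cite{Br} and of Causey and Navoyan \cite{CN} concern the Szlenk index of the intermediate space. The next theorem preserves the modulus itself, assumes only that the domain is separable, and gives the exact range of moduli for which this is possible. The excluded case $\lim_{\sigma\to0}\ph(\sigma)/\sigma>0$ is trivial, since then every space is $\xi$-$\ph$-AUS.

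\begin{theorem}\label{B}
Let $\xi$ be a countable ordinal and $\ph$ an Orlicz function with $\ph(1)=1$ and $\lim_{\sigma\to0}\ph(\sigma)/\sigma=0$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every operator with separable domain which satisfies $\xi$-$h_\ph$ upper tree estimates factors through a separable $\xi$-$\ph$-AUS space.
\item $h_\ph$ has an equivalent $\xi$-$\ph$-AUS norm.
\item Either $\xi\ge1$ and $h_\ph$ contains no copy of $\ell_1$, or $\xi=0$ and there is $C$ such that
\begin{equation}\tag{M}
\ph(ab)\le\ph(Ca)\ph(b)\qquad(0\le a,b\le1).
\end{equation}
\end{enumerate}
\end{theorem}

For example, if $\ph(\sigma)$ behaves like $\sigma^p|\log\sigma|^\gamma$ near $0$, where $p>1$, then (i) holds exactly when $\xi\ge1$ or $\gamma\ge0$. If it behaves like $\sigma/|\log\sigma|$, then (i) fails for every countable $\xi$. In the cases treated in \cite{C}, we obtain an isometric conclusion.

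\begin{theorem}\label{Cthm}
Let $\xi$ be an ordinal and $1<p<\infty$. An operator with separable domain satisfies $\xi$-$\ell_p$ (resp.\ $\xi$-$c_0$) upper tree estimates if and only if it factors through a separable space $Z$ such that for all $\sigma\ge0$,
$$1+\varrho_\xi(\sigma,Z)\le(1+\sigma^p)^{1/p}\qquad\bigl(\text{resp. }1+\varrho_\xi(\sigma,Z)\le\max\{1,\sigma\}\bigr).$$
In particular, a separable space with these tree estimates has an equivalent norm which satisfies this inequality.
\end{theorem}

In the notation of \cite{C}, the inequalities say that $\mathbf t_{\xi,p}(Z)\le1$ and $\mathbf t_{\xi,\infty}(Z)\le1$. When $\xi=0$, the last sentence of the theorem is a known consequence of the embedding theorems in \cite{GKL2} and \cite{FOSZ}, and the constant $1$ cannot be lowered in any infinite dimensional space. We do not study for which $\xi\ge1$ it can be lowered.

Our last result shows that separability cannot be omitted, and that it cannot be moved from the domain to the range.

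\begin{theorem}\label{D}
Let $\xi$ be an ordinal.
\begin{enumerate}[(i)]
\item For every $\ph$ as in Theorem \ref{B}, there is a $\xi$-$\ph$-AUS operator which factors through no $\xi$-$\ph$-AUS space. If $\xi$ is countable, its range can be taken separable.
\item For every $1<p\le\infty$ and $C>0$, there is a $\xi$-asymptotically uniformly flat space on which every equivalent norm has $\mathbf t_{\xi,p}>C$.
\end{enumerate}
\end{theorem}

\section{Trees, means, and moduli}

The scalar field $\mathbb K$ is $\rr$ or $\mathbb C$. Operators are bounded and linear, and to avoid trivialities the operator $A$ is assumed to be non-zero.

\subsection{Trees and means}

We use the weighted trees of \cite{C} and \cite[Section 2]{C5}, which we describe up to isomorphism. The tree $\Gamma_0$ has one node, of weight $1$. Put $\Gamma_{\xi,1}=\Gamma_\xi$, and obtain $\Gamma_{\xi,n+1}$ by placing a copy of $\Gamma_{\xi,n}$ above every maximal node of $\Gamma_\xi$. Then $\Gamma_{\xi+1}$ is the incomparable union of the trees $\Gamma_{\xi,n}$, $n\in\nn$, with the weights in $\Gamma_{\xi,n}$ divided by $n$. For a limit ordinal $\xi$, $\Gamma_\xi$ is the incomparable union of the $\Gamma_{\zeta+1}$, $\zeta<\xi$. The weights $\pp(s)$ sum to $1$ along every maximal branch.

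We regard nodes as non-empty finite sequences. The empty sequence $\varnothing$ serves as a root, but it is not a node, and $s^-$ denotes the immediate predecessor of $s$. The rank, defined by $\rk(s)=\sup\{\rk(r)+1:r^-=s\}$, satisfies $\rk(\varnothing)=\omega^\xi$.

For a directed set $D$, let $\Gamma_\xi.D$ consist of the sequences $(\zeta_i,u_i)_{i=1}^k$ with $(\zeta_i)_{i=1}^k\in\Gamma_\xi$ and \emph{labels} $u_i\in D$. It inherits weights and ranks from $\Gamma_\xi$. Let $M_D$ be its set of maximal nodes. A \emph{$\xi$-tree} in a Banach space $X$ is a bounded family $(x_s)_{s\in\Gamma_\xi.D}$ such that all the nets $(x_{r\smallfrown(\zeta,u)})_{u\in D}$, including those with $r=\varnothing$, are weakly null. For $t\in M_D$, the corresponding \emph{branch} is $\{x_s:s\le t\}$, and its \emph{mean} is
$$\bar x_t=\sum_{s\le t}\pp(s)x_s.$$
We fix a weak neighborhood basis $\mathcal N_X$ at $0$ in each space $X$. A $\xi$-tree is \emph{normal} if $D=\mathcal N_X$ and each $x_s$ belongs to the last label of $s$.

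A \emph{pruning} of $(x_s)$ is a family $(x_{\theta(s)})_{s\in\Gamma_\xi.D'}$, where $\theta:\Gamma_\xi.D'\to\Gamma_\xi.D$ alters only the labels and $\theta(s^-)=\theta(s)^-$. Its branches and means are among those of $(x_s)$. When $\theta$ is defined recursively, we may place $x_{\theta(s)}$ in any prescribed weak neighborhood of $0$. In particular, every $\xi$-tree has a normal pruning.

\emph{Cofinal} sets of maximal nodes are defined in \cite{C} as follows. In $\Gamma_0.D=D$ the word has its usual meaning. In one of the unions above, a set is cofinal if it is cofinal in cofinally many of the constituents. In $\Gamma_{\xi,n+1}.D$, a set is cofinal if its part above $t$ is cofinal for a cofinal set of maximal nodes $t$ of the bottom copy of $\Gamma_\xi.D$. A set is \emph{eventual} if its complement is not cofinal.

We need the following case of \cite[Lemma 3.1(ii), (iv)]{C}. That $(x_{d(s)})$ is weakly null is established in the proof given there.

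\begin{lemma}\label{stab}
\begin{enumerate}[(i)]
\item The eventual subsets of $M_D$ form a proper filter.
\item Let $(x_s)$ be a $\xi$-tree and $\mathcal E\subset M_D$ cofinal. Let $h$ be a bounded real function on the pairs $s\le t\in\mathcal E$ such that $\sum_{s\le t}\pp(s)h(s,t)\ge c$ for all $t\in\mathcal E$. Then for each $\delta>0$ there are a strictly increasing map $d:\Gamma_\xi.D\to\Gamma_\xi.D$ and a map $e:M_D\to\mathcal E$ with $d(t)\le e(t)$, such that $(x_{d(s)})$ is a $\xi$-tree and $h(d(s),e(t))\ge c-\delta$ whenever $s\le t\in M_D$.
\end{enumerate}
\end{lemma}

The symbols $\lim_t$ and $\limsup_t$, and the word ``eventually,'' refer to this filter. Note that
\begin{equation}\label{weights}
\lim_t\max_{s\le t}\pp(s)=0\qquad\text{if }\xi\ge1.
\end{equation}
Indeed, for a successor $\xi$ the weights on the $n$th constituent are at most $1/n$, and the limit case follows from the successor case.

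\begin{lemma}\label{means}
Let $W$ be a bounded subset of a Banach space and $f$ a convex Lipschitz function on that space. Then, with both suprema taken over all $\xi$-trees in $W$,
$$\sup\ \inf\{f(x):t\in M_D,\ x\in\co(x_s:s\le t)\}=\sup\ \limsup_t f(\bar x_t).$$
\end{lemma}

\begin{proof}
The inequality $\le$ is clear. If $c<\limsup_tf(\bar x_t)$, then $\mathcal E=\{t:f(\bar x_t)>c\}$ is cofinal. For $t\in\mathcal E$, let $\ell_t\le f$ be a real affine function which agrees with $f$ at $\bar x_t$. Apply Lemma \ref{stab}(ii) to $h(s,t)=\ell_t(x_s)$. On the convex hull of $\{x_{d(s)}:s\le t\}$ we have $f\ge\ell_{e(t)}\ge c-\delta$.
\end{proof}

In particular, $\lim_t\|P\bar x_t\|=0$ for every $\xi$-tree and every finite rank operator $P$.

\subsection{Moduli}

For $A:X\to Y$ and $\sigma\ge0$, let
$$\varrho_\xi(\sigma,A)=\sup\ \inf\{\|y+\sigma Ax\|-1:t\in M_D,\ x\in\co(x_s:s\le t)\},$$
the supremum being over $y\in B_Y$ and all $\xi$-trees in $B_X$. Allowing arbitrary index trees of order $\omega^\xi$ gives the same modulus (\cite{CD}, \cite[Section 2]{C}). For a space $Z$ we write $\varrho_\xi(\sigma,Z)=\varrho_\xi(\sigma,I_Z)$. By Lemma \ref{means},
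\begin{equation}\label{rho}
1+\varrho_\xi(\sigma,A)=\sup_{y\in B_Y}\ \sup_{(x_s)}\ \limsup_t\|y+\sigma A\bar x_t\|.
\end{equation}
Thus $\varrho_\xi(\cdot,A)$ is convex, non-decreasing and $\|A\|$-Lipschitz, and it vanishes at $0$. The inner supremum in \eqref{rho} is convex and continuous in $y$. Hence in both formulas $y$ may be restricted to any set whose closed convex hull is $B_Y$.

The operator $A$ is \emph{$\xi$-AUS} if $\varrho_\xi(\sigma,A)=o(\sigma)$ as $\sigma\to0$. It is \emph{$\xi$-asymptotically uniformly flat} ($\xi$-AUF) if $\varrho_\xi(\sigma,A)=0$ for some $\sigma>0$. A $\xi$-AUS space has Szlenk index at most $\omega^{\xi+1}$ \cite{CD}, so it is Asplund and contains neither $\ell_1$ nor $\ell_\infty$. For $1<p\le\infty$, the constant $\mathbf t_{\xi,p}(Z)$ of \cite{C} is, by homogeneity, the least $C$ such that $1+\varrho_\xi(\sigma,Z)\le\|(1,C\sigma)\|_p$ for all $\sigma$.

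\begin{lemma}\label{step}
Let $A:X\to Y$ be an operator and put $g(y)=\max\{1,\|y\|\}$. Let $H\subset Y$ be compact, $\delta>0$, and $(x_s)_{s\in\Gamma_\xi.D}\subset B_X$.
\begin{enumerate}[(i)]
\item If $(x_s)$ is a $\xi$-tree, then eventually
$$g(y+aA\bar x_t)\le g(y)+\varrho_\xi(|a|,A)+\delta\qquad\text{for all }y\in H,\ |a|\le1.$$
\item If we assume only that $(Ax_s)$ is a $\xi$-tree, the same holds with $\varrho_\xi(2|a|,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness and Lemma \ref{stab}(i), it is enough to treat a single pair $y,a$. In (i), with $r=g(y)\ge1$, formula \eqref{rho} and convexity give
$$\limsup_t\|y+aA\bar x_t\|\le r+r\varrho_\xi(|a|/r,A)\le r+\varrho_\xi(|a|,A).$$

The same computation proves (ii) once we know that $\limsup_t\|y+\sigma A\bar x_t\|\le1+\varrho_\xi(2\sigma,A)$ for $y\in B_Y$. By Lemma \ref{means} with $W=AB_X$, it suffices to prove this bound for the infimum over the convex hulls of the branches.

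We recursively define a pruning indexed by $\Gamma_\xi.\mathcal N_X$. Let $s$ have last label $U$. The candidates for $x_{\theta(s)}$ form a net in $B_X$ whose image under $A$ is weakly null. Pass to a weakly Cauchy subnet, and then to a tail whose differences all lie in a convex weak neighborhood of $0$ contained in $U$. By Mazur's theorem, some convex combination $v_s$ of this tail has $\|Av_s\|<\delta$. Let $x_{\theta(s)}$ be any member of the tail, so that $x_{\theta(s)}-v_s\in U$. Then $((x_{\theta(s)}-v_s)/2)$ is a $\xi$-tree in $B_X$. Hence some convex combination $x$ of a branch of $(x_s)$ has $\|y+\sigma Ax\|\le1+\varrho_\xi(2\sigma,A)+(1+\sigma)\delta$.
\end{proof}

\subsection{Orlicz functions}

An \emph{Orlicz function} is a convex function $\ph:[0,\infty)\to[0,\infty)$, not identically zero, with $\ph(0)=0$. The space $h_\ph$ is the completion of $c_{00}$ under
$$\|a\|_\ph=\inf\Bigl\{\lambda>0:\sum_i\ph(|a_i|/\lambda)\le1\Bigr\}.$$
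By convexity,
\begin{equation}\label{lux}
\|a\|_\ph\le\max\Bigl\{1,\sum_i\ph(|a_i|)\Bigr\}.
\end{equation}
We call $A$ \emph{$\xi$-$\ph$-AUS} if there is $C$ with $\varrho_\xi(\sigma,A)\le\ph(C\sigma)$ for all $\sigma\ge0$. Dilating the variable of $\ph$ changes neither this notion nor $h_\ph$, so the letter $\ph$ will always denote a function with $\ph(1)=1$. For $\ph(\sigma)=\sigma^p$ we obtain $\xi$-$p$-AUS and $\ell_p$. For $\ph(\sigma)=\max\{0,2\sigma-1\}$ we obtain $\xi$-AUF and an equivalent norm on $c_0$.

Consider the following property of a sequence space $E$.
\begin{itemize}
\item[(B)] For each $\delta>0$ there is $\eta>0$ such that $\|\sum_jc_ju_j\|_E\le\delta$ whenever the $u_j\in B_E\cap c_{00}$ are finitely many disjointly supported vectors, $0\le c_j\le\eta$, and $\sum_jc_j=1$.
\end{itemize}
The spaces $\ell_p$, $1<p<\infty$, and $c_0$ have (B). The next lemma consists of standard Orlicz space computations, which we carry out in the last section.

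\begin{lemma}\label{orlicz}
Assume that $\lim_{\sigma\to0}\ph(\sigma)/\sigma=0$.
\begin{enumerate}[(i)]
\item If $\ph$ satisfies \emph{(M)}, or if $h_\ph$ contains no copy of $\ell_1$, then $h_\ph$ has \emph{(B)}.
\item If $\ph$ vanishes near $0$, or if $h_\ph$ has an equivalent $0$-$\ph$-AUS norm, then $\ph$ satisfies \emph{(M)}.
\end{enumerate}
\end{lemma}

\section{Upper tree estimates and equivalent norms}

A \emph{$\xi$-tower} in $X$ is a family $(x_{\tau,s})$, where $\tau$ runs over the finite, possibly empty, sequences in $M_D$, and $(x_{\tau,s})_{s\in\Gamma_\xi.D}$ is a $\xi$-tree in $B_X$ for each $\tau$. This is the same thing as a weakly null collection in $B_X$ indexed by the tree $\Gamma_{\xi,\infty}.D$ of \cite{C}. The tower is \emph{normal} if all of its $\xi$-trees are. For a finite or infinite sequence $\tau=(t_i)$ in $M_D$, put
$$z_i^\tau=\sum_{s\le t_i}\pp(s)x_{(t_1,\ldots,t_{i-1}),s}.$$
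A \emph{selection} is a sequence $(u_i)_{i=1}^\infty$ such that, for some $(t_i)_{i=1}^\infty\subset M_D$ and all $i$,
$$u_i\in\co(x_{(t_1,\ldots,t_{i-1}),s}:s\le t_i).$$

A set of non-empty finite sequences in $M_D$ is \emph{big} if it has a subset $\mathcal I$ such that $\{t:\tau\smallfrown t\in\mathcal I\}$ is eventual for every $\tau\in\mathcal I\cup\{\varnothing\}$. A big set contains all non-empty initial segments of some infinite sequence. The operator $A$ satisfies \emph{$\xi$-$h_\ph$ upper tree estimates} with constant $C$ if for every $\xi$-tower in $X$, the set of those $\tau=(t_1,\ldots,t_n)$ for which
$$\Bigl\|A\sum_{i=1}^na_iz_i^\tau\Bigr\|\le C\|a\|_\ph\qquad(a\in\mathbb K^n)$$
is big. If this is required only of normal towers, one gets a condition between (ii) and (iii) of Theorem \ref{A}, and therefore an equivalent one.

As in \cite{C}, the new norm comes from an extremal function of the kind introduced by Pisier \cite{P}. We build this function as a supremum of affine functions. It is then convex from the start, and no homogeneity of $\ph$ is needed. For spaces and $\xi=0$, it is known that constants in tree estimates are automatically uniform; see \cite{OSZ}.

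\begin{proof}[Proof of Theorem \ref{A}]
The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) are immediate.

(i)$\Rightarrow$(ii). After renorming $Y$ and scaling $A$, we may assume that $\varrho_\xi(\cdot,A)\le\ph$. Given a tower, let $\mathcal I$ consist of those $\tau=(t_1,\ldots,t_n)$ such that
$$g\Bigl(A\sum_{i\le j}a_iz_i^\tau\Bigr)\le g\Bigl(A\sum_{i<j}a_iz_i^\tau\Bigr)+\ph(|a_j|)+2^{-j}$$
for all $j\le n$ and all $|a_i|\le1$. This set is big by Lemma \ref{step}(i). If $\tau\in\mathcal I$ and $\|a\|_\ph\le1$, then $|a_i|\le1$ for all $i$, and summation gives $\|A\sum_ia_iz_i^\tau\|\le3$.

(iii)$\Rightarrow$(iv). \emph{Step 1: a uniform constant.} Call a selection $(u_i)$ \emph{$C$-good} if $\|\sum_ia_iAu_i\|\le C\|a\|_\ph$ for all $a\in c_{00}$. We claim that for some $C$, every normal tower has a $C$-good selection.

Otherwise, for each $k\in\nn$ choose a normal tower $(x^k_{\tau,s})$ with no $k$-good selection. Partition $\nn$ into infinite sets $N_k$. If $\tau=(t_1,\ldots,t_{i-1})$ and $i\in N_k$, put $x_{\tau,s}=x^k_{\tau',s}$, where $\tau'$ lists the $t_j$ with $j\in N_k$, $j<i$. This normal tower has a $C$-good selection $(u_i)$ for some $C$. Since the basis of $h_\ph$ is $1$-symmetric, $(u_i)_{i\in N_k}$ is a $C$-good selection of the $k$th tower. This is impossible for $k\ge C$, and the claim follows.

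A constant which works in (ii) obviously works in the claim. Replacing $A$ by $A/C$, we assume from now on that $C=1$.

\emph{Step 2: a convex function.} For $y\in Y$ and a sequence $u=(u_i)$ in $X$, let
$$\Phi(y,u)=\sup_{a\in c_{00}}\Bigl(\Bigl\|y+\sum_ia_iAu_i\Bigr\|-\sum_i\ph(|a_i|)\Bigr).$$
Call an affine function $\ell=\re y^*+b$, where $y^*\in B_{Y^*}$ and $b\in\rr$, \emph{attainable} if for every compact $H\subset Y$ and every $\delta>0$ there is a normal tower such that
$$\Phi(y,u)\ge\ell(y)-\delta\qquad\text{for all }y\in H\text{ and all selections }u.$$
If $b=0$, then $\ell$ is attainable, as one sees by taking $a=0$. If $\ell$ is attainable, then $b\le1$, because a $1$-good selection has $\Phi(0,u)\le1$ by \eqref{lux}. Let $f$ be the supremum of all attainable functions. It is convex and $1$-Lipschitz, and
\begin{equation}\label{fbound}
\|y\|\le f(y)\le\|y\|+1.
\end{equation}
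For $|\lambda|=1$ we have $\Phi(\lambda y,u)=\Phi(y,u)$, and therefore $f(\lambda y)=f(y)$.

\emph{Step 3: the main inequality.} We show that for $y\in Y$, $\sigma\ge0$, and every $\xi$-tree $(x_s)$ in $B_X$,
\begin{equation}\label{super}
\limsup_tf(y+\sigma A\bar x_t)\le f(y)+\ph(\sigma).
\end{equation}
Let $c$ be smaller than the left side. For all $t$ in a cofinal set $\mathcal E$ there is an attainable $\ell_t$ with $\ell_t(y+\sigma A\bar x_t)>c$. The constant terms of the $\ell_t$ lie in $[c-\|y\|-\sigma\|A\|,1]$. Choose an ultrafilter $\mathcal U$ which contains $\mathcal E$ and all eventual sets. Every member of $\mathcal U$ is cofinal. Along $\mathcal U$, the $\ell_t$ converge uniformly on compact sets to some $\ell=\re y^*+b$ with $y^*\in B_{Y^*}$. We will prove that
$$\ell'=\ell-\ell(y)+c-\ph(\sigma)$$
is attainable. This gives $f(y)\ge c-\ph(\sigma)$, and hence \eqref{super}.

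Fix $\delta>0$ and a compact set $H$, which we may assume contains $y$. The set $\mathcal E'$ of those $t\in\mathcal E$ with $|\ell_t-\ell|<\delta$ on $H$ is cofinal. Apply Lemma \ref{stab}(ii) to $\mathcal E'$ and $h(s,t)=\ell_t(y+\sigma Ax_s)$, and pass to a normal pruning. We obtain a normal $\xi$-tree $(x'_s)$ in $B_X$ and, for each of its maximal nodes $t$, some $e(t)\in\mathcal E'$ such that
$$\ell_{e(t)}(y+\sigma Ax)\ge c-\delta\qquad\text{for all }x\in C_t:=\co(x'_s:s\le t).$$
Form a normal tower whose bottom tree is $(x_s')$. Above $t$, place a tower which witnesses the attainability of $\ell_{e(t)}$ for $\delta$ and the compact set $H+\sigma AC_t$. Let $u$ be a selection whose branch begins with $t$, and let $y'\in H$. Taking $a_1=\sigma$ in the definition of $\Phi$, we get
\begin{align*}
\Phi(y',u)&\ge\Phi\bigl(y'+\sigma Au_1,(u_i)_{i\ge2}\bigr)-\ph(\sigma)\\
&\ge\ell_{e(t)}(y'+\sigma Au_1)-\delta-\ph(\sigma)\\
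&=\ell_{e(t)}(y')-\ell_{e(t)}(y)+\ell_{e(t)}(y+\sigma Au_1)-\delta-\ph(\sigma)\ \ge\ \ell'(y')-4\delta.
\end{align*}
Thus $\ell'$ is attainable.

\emph{Step 4: the norm.} Let $r=1+\ee^{-1}$. The set $\{y:f(ry)\le r\}$ is closed, convex and balanced. By \eqref{fbound} it lies between $(1+\ee)^{-1}B_Y$ and $B_Y$. Let $|\cdot|$ be its Minkowski functional. If $f(ry)\le r+\eta$ with $\eta>0$, then for $\lambda=(1+\ee\eta)^{-1}$ we have
$$f(\lambda ry)\le\lambda(r+\eta)+(1-\lambda)f(0)\le1+\lambda(\ee^{-1}+\eta)=r.$$
Hence $|y|\le1+\ee\eta$. Now let $|y|\le1$, and apply \eqref{super} to $ry$ and $r\sigma$. It follows that $\limsup_t|y+\sigma A\bar x_t|\le1+\ee\ph(r\sigma)$, which is (iv).
\end{proof}

\section{Factorization}

\subsection{The intermediate space}

Let $X$ be separable, and let $F_1\subset F_2\subset\cdots$ be finite dimensional subspaces whose union $F$ is dense in $X$. Let $E$ be $c_0$ or a space $h_\ph$ with property (B). Let
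$$B_X=G_0\supset G_1\supset G_2\supset\cdots$$
be non-empty balanced sets, to be chosen later. For $0\le n<m$, let $S(n,m)$ be the set of all sums
\begin{equation}\label{adm}
\sum_{i=1}^ka_iw_i,\qquad n=n_0<n_1<\cdots<n_k=m,\quad w_i\in G_{n_{i-1}}\cap F_{n_i},\quad\|a\|_E\le1.
\end{equation}
The set $S(n,m)$ grows when $n$ decreases or $m$ increases. Put $K(n,m)=\co S(n,m)$ and $K_n=\bigcup_{m>n}K(n,m)$. The sets $K_n$ are convex, balanced and decreasing, and $B_X\cap F\subset K_0$.

The Minkowski functional $|\cdot|$ of $K_0$ is therefore a seminorm on $F$ with $|\cdot|\le\|\cdot\|$. Let $Z$ be the Banach space obtained by dividing out its kernel and completing, and let $Q:X\to Z$ be the induced operator. Then $Z$ is separable and $B_Z=\overline{QK_0}$.

\begin{lemma}\label{tails}
\begin{enumerate}[(i)]
\item Let $\delta$ and $\eta$ be as in \emph{(B)}. If $m_0<\cdots<m_k$, $v_j\in K(m_{j-1},m_j)$, $0\le c_j\le\eta$ and $\sum_jc_j=1$, then $|\sum_jc_jv_j|\le\delta$.
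\item Every weak neighborhood of $0$ in $Z$ contains $QK_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By convexity in each $v_j$, we may assume that $v_j\in S(m_{j-1},m_j)$. Concatenating the sums and using (B), we see that $\delta^{-1}\sum_jc_jv_j\in S(m_0,m_k)$.

(ii) Otherwise there are $z^*\in S_{Z^*}$ and $\delta>0$ such that every $K_n$ contains some $v$ with $\re z^*(Qv)>\delta$. Choose such vectors $v_j\in K(m_{j-1},m_j)$ successively. A long average of them contradicts (i).
\end{proof}

Fix $m\ge1$ and a sum \eqref{adm} with $n=0$. At most $m$ of its terms have $n_i\le m$, at most one has $n_{i-1}<m<n_i$, and the remaining ones have $n_{i-1}\ge m$. Taking convex combinations, we obtain
\begin{equation}\label{split}
K_0\subset mB_{F_m}+(B_X\cap F)+K_m.
\end{equation}
The key point is that the first summand can be removed for weakly small vectors. For $\kappa\ge1$, consider the following property.
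\begin{itemize}
\item[(D$_\kappa$)] For all $n\in\nn$ and $\delta>0$ there is a weakly open neighborhood $V$ of $0$ in $Z$ such that each $x\in K_0$ with $Qx\in V$ can be written $x=w+v+r$, where $w\in\kappa B_X\cap F$, $v\in K_n$ and $|r|<\delta$.
\end{itemize}

\begin{lemma}\label{decomp}
Property \emph{(D$_2$)} holds.
\end{lemma}

\begin{proof}
Suppose it fails for $n$ and $\delta$. Then there is a net $(x_\lambda)\subset K_0$ such that $(Qx_\lambda)$ is weakly null and no $x_\lambda$ has such a decomposition. For each $m\ge n$, write $x_\lambda=h_{\lambda,m}+u_{\lambda,m}+v_{\lambda,m}$ according to \eqref{split}. By Tychonoff's theorem, we may pass to a subnet such that $h_{\lambda,m}\to h_m\in F_m$ for every $m$. For $z^*\in Z^*$,
$$\limsup_\lambda|z^*Q(h_m+u_{\lambda,m})|\le\sup_{v\in K_m}|z^*Qv|,$$
and the right side tends to $0$ as $m\to\infty$ by Lemma \ref{tails}(ii). Hence no functional strictly separates $0$ from the convex set $Q\bigl(\co\{h_m:m\ge n\}+(B_X\cap F)\bigr)$.

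So there are a finite convex combination $\sum_mc_mh_m$ and $u\in B_X\cap F$ with $|\sum_mc_mh_m+u|<\delta$. For all large $\lambda$,
$$x_\lambda=\Bigl(\sum_mc_mu_{\lambda,m}-u\Bigr)+\sum_mc_mv_{\lambda,m}+\Bigl(\sum_mc_mh_{\lambda,m}+u\Bigr)$$
is a decomposition of the required kind, a contradiction.
\end{proof}

We shall choose the sets $G_n$ so that the following holds.
\begin{itemize}
\item[(G)] If $(w_s)\subset B_X$ and $(Qw_s)$ is a $\xi$-tree in $Z$, then for each $n$, eventually $\bar w_t\in G_n$.
\end{itemize}
In the next lemma, $a$ and $b$ range over the finite sequences in $B_E$, and a comma denotes concatenation.

\begin{lemma}\label{modZ}
Assume \emph{(G)} and \emph{(D$_\kappa$)}.
\begin{enumerate}[(i)]
\item If $\xi\ge1$, then $1+\varrho_\xi(\sigma,Z)\le\sup_a\|(a,\kappa\sigma)\|_E$.
\item If $\xi=0$, then $1+\varrho_0(\sigma,Z)\le\sup_{a,b}\|(a,2\kappa\sigma b)\|_E$.
\end{enumerate}
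\end{lemma}

\begin{proof}
It is enough to test the modulus at points $Qy$, where $y=\sum_ia_iy_i\in S(0,n)$ is a sum of the form \eqref{adm}. Let $(z_s)$ be a $\xi$-tree in $B_Z$ and let $\delta>0$. We recursively construct a pruning indexed by $\Gamma_\xi.\mathcal N_Z$, integers $m_s$ with $m_\varnothing=n$, and decompositions
$$z_{\theta(s)}=Qw_s+Qv_s+r_s,\qquad w_s\in\kappa B_X\cap F,\quad v_s\in K(m_{s^-},m_s),\quad|r_s|<2\delta,$$
such that $Qw_s$ lies in the last label $U$ of $s$.

Choose a convex balanced weak neighborhood $U'$ of $0$ with $3U'\subset U$. Choose $m\ge m_{s^-}$ with $QK_m\subset U'$, and $0<\delta'<\delta$ with $2\delta'B_Z\subset U'$. Let $V$ be given by (D$_\kappa$) for $m$ and $\delta'$, and choose $\theta(s)$ with $z_{\theta(s)}\in V\cap U'$. There is $x\in K_0$ with $Qx\in V$ and $|z_{\theta(s)}-Qx|<\delta'$. Decomposing $x$ gives $w_s$, a vector $v_s\in K_m$, and an error $r_s$ with $|r_s|<2\delta'$. Then $Qw_s\in3U'\subset U$, and $v_s\in K(m_{s^-},m_s)$ for some $m_s>m$. This completes the recursion.

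By (G), eventually $\bar w_t\in\kappa G_n\cap F$. For such $t$ we may append the vector $\bar w_t/\kappa$ to the sum which defines $y$. Thus
\begin{equation}\label{append}
|y+c\bar w_t|\le\|(a,\kappa c)\|_E\qquad(c\ge0).
\end{equation}

If $\xi\ge1$, then \eqref{weights} and Lemma \ref{tails}(i) show that eventually $|\bar v_t|\le\delta$. So some mean $z$ of $(z_s)$ has $|Qy+\sigma z|\le\|(a,\kappa\sigma)\|_E+3\sigma\delta$, which proves (i).

If $\xi=0$, each branch has one node, and
$$|Qy+\sigma z_{\theta(t)}|\le\tfrac12|y+2\sigma w_t|+\tfrac12|y+2\sigma v_t|+2\sigma\delta.$$
Since $v_t\in K_n$, concatenation and convexity give $|y+2\sigma v_t|\le\sup_b\|(a,2\sigma b)\|_E$. Together with \eqref{append}, this proves (ii).
\end{proof}

\subsection{The choice of the sets $G_n$}

Let $A:X\to Y$ satisfy
\begin{equation}\label{scale}
\|A\|\le1\qquad\text{and}\qquad\sum_i\varrho_\xi(2|a_i|,A)\le1\quad\text{for all }a\in B_E\cap c_{00}.
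\end{equation}
For $n\ge1$, let $G_n(A)$ be the set of those $w\in B_X$ such that
$$g(Ax+aAw)\le g(Ax)+\varrho_\xi(2|a|,A)+2^{-n}\qquad\text{for all }x\in nB_{F_n},\ |a|\le1.$$
These sets are balanced and decreasing, and they contain $0$.

\begin{lemma}\label{good}
Suppose that $G_n\subset G_n(A)$ for all $n\ge1$. Then $A=RQ$ for some $R:Z\to Y$ with $\|R\|\le3$. Moreover, if $(w_s)\subset B_X$ and $(Qw_s)$ is a $\xi$-tree, then for each $n$, eventually $\bar w_t\in G_n(A)$.
\end{lemma}

\begin{proof}
Consider a sum \eqref{adm} with $n=0$. For $j\ge2$ we have $\sum_{i<j}a_iw_i\in n_{j-1}B_{F_{n_{j-1}}}$ and $w_j\in G_{n_{j-1}}(A)$. Since $g(a_1Aw_1)=1$,
$$g\Bigl(A\sum_ia_iw_i\Bigr)\le1+\sum_{j\ge2}\bigl(\varrho_\xi(2|a_j|,A)+2^{-n_{j-1}}\bigr)\le3.$$
So $\|Ax\|\le3|x|$ on $F$, which gives $R$. If $(Qw_s)$ is a $\xi$-tree, then so is $(Aw_s)=(RQw_s)$, and Lemma \ref{step}(ii) applies.
\end{proof}

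\begin{proof}[Proof of Theorem \ref{B}, (iii)$\Rightarrow$(i)]
The argument is valid for every ordinal $\xi$. By Lemma \ref{orlicz}, $E=h_\ph$ has (B). Let $X$ be separable and let $A:X\to Y$ satisfy $\xi$-$h_\ph$ upper tree estimates. By Theorem \ref{A}, we may renorm $Y$ and scale $A$ so that $\|A\|\le1$ and $\varrho_\xi(2\sigma,A)\le\ph(\sigma)$. Then \eqref{scale} holds. Take $G_n=G_n(A)$. By Lemmas \ref{decomp} and \ref{good}, $A$ factors through $Z$, and (D$_2$) and (G) hold.

If $\xi\ge1$, Lemma \ref{modZ} and \eqref{lux} give $\varrho_\xi(\sigma,Z)\le\ph(2\sigma)$. If $\xi=0$, the same results and (M), in which necessarily $C\ge1$, give
$$\varrho_0(\sigma,Z)\le\sup_b\sum_i\ph(4\sigma|b_i|)\le\ph(4C\sigma)\qquad(\sigma\le1/4).$$
For $\sigma\ge1/4$ we have $\varrho_0(\sigma,Z)\le\sigma\le\ph(4C\sigma)$.
\end{proof}

To reach the constant $1$, we apply the construction a second time, starting from a norm for which (D$_1$) holds. This norm is the one used by van Dulst \cite{vD} in connection with Opial's condition.

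\begin{proof}[Proof of Theorem \ref{Cthm}]
We write $p=\infty$ in the flat case. An operator which factors through such a $Z$ has the tree estimates, by Theorem \ref{A}. Conversely, the functions $\sigma^p$ and $\max\{0,2\sigma-1\}$ satisfy (iii) of Theorem \ref{B}. So an operator with separable domain and the tree estimates factors through a separable $\xi$-$p$-AUS (resp.\ $\xi$-AUF) space. It remains to show that such a space $Y$ is isomorphic to a space $Z$ with $\mathbf t_{\xi,p}(Z)\le1$.

Suppose that $\xi\ge1$. Let $(P_k)$ be the projections of a Schauder basis of $C[0,1]$, with $P_0=0$. Renorm $C[0,1]$ by $\|x\|=\sup_{k\ge0}\|x-P_kx\|_\infty$, so that $\|I-P_k\|\le1$ for all $k$. There are a subspace $X$ of this space and an isomorphism $A$ of $X$ onto $Y$. Let $E=\ell_p$ (resp.\ $c_0$), and scale $A$ so that \eqref{scale} holds. Choose $k_1<k_2<\cdots$ such that $\|x-P_{k_n}x\|\le2^{-n}$ for $x\in nB_{F_n}$, and put
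$$G_n=\{w\in G_n(A):\|P_kw\|\le2^{-n}\text{ for all }k\le k_n\}\qquad(n\ge1).$$
By Lemma \ref{good}, $Q$ is an isomorphism of $X$ onto $Z$. In (G), the family $(w_s)$ is therefore a $\xi$-tree in $X$. Hence (G) follows from Lemma \ref{good} and the sentence after Lemma \ref{means}.

We verify (D$_1$). Given $n$ and $\delta$, choose $m\ge n$ with $2^{2-m}<\delta$. Put $P=P_{k_m}$ and $V=Q\{x\in X:\|Px\|<2^{-m}\}$. Let $x\in K_0$ with $Qx\in V$, and write $x=h+u+v$ according to \eqref{split}. We have $\|Pv\|\le\sum_{l\ge m}2^{-l}=2^{1-m}$, so
$$\|h+u\|=\|(I-P)u+(I-P)h+Px-Pv\|\le1+2^{2-m}.$$
Take $w=(h+u)/(1+2^{2-m})$ and $r=h+u-w$. Then $w\in B_X\cap F$ and $|r|\le\|r\|<\delta$. Now Lemma \ref{modZ}(i) gives $1+\varrho_\xi(\sigma,Z)\le\|(1,\sigma)\|_p$.

For $\xi=0$ we recall the known argument. The space $Y$ has separable dual and satisfies $\ell_p$ (resp.\ $c_0$) upper tree estimates. By \cite[Theorem 1.1]{FOSZ}, it embeds in a space with a shrinking finite dimensional decomposition whose normalized block sequences are uniformly dominated by the basis of $\ell_p$ (resp.\ $c_0$). Let $P_I$ denote the interval projections, let $1/p+1/q=1$, and put
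$$N(x^*)=\sup\Bigl\{\Bigl(\sum_j\|P^*_{I_j}x^*\|^q\Bigr)^{1/q}:I_1<\cdots<I_l\text{ finite intervals}\Bigr\}.$$
This is an equivalent dual norm, and $N(x^*)^q\ge N(P^*_{[1,k]}x^*)^q+N(x^*-P^*_{[1,k]}x^*)^q$. The predual norm therefore satisfies $\|y+x\|\le\|(\|y\|,\|x\|)\|_p$ whenever the support of $y$ precedes that of $x$. This gives $\mathbf t_{0,p}\le1$, which passes to subspaces.
\end{proof}

\section{Examples and optimality}

We write $L^{(\alpha)}$ for the Cantor--Bendixson derivatives of a topological space $L$. The next two lemmas are special cases of the known description of the Szlenk index by weakly null trees \cite{CAlt}. Direct proofs are given in the last section.

\begin{lemma}\label{vanish}
If $L$ is compact and Hausdorff and $L^{(\omega^\xi)}=\varnothing$, then $\lim_t\|\bar x_t\|=0$ for every $\xi$-tree in $C(L)$.
\end{lemma}

\begin{lemma}\label{separated}
Let $H\subset B_{X^*}$ be weak$^*$-compact, and suppose that distinct points of $H$ are at distance greater than $\ee$. If $x^*\in H^{(\omega^\xi)}$ in the weak$^*$ topology, then $\|x^*\|+\sigma\ee/3\le1+\varrho_\xi(\sigma,X)$ for all $\sigma\ge0$.
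\end{lemma}

\subsection{Operators with prescribed tree estimates}

\begin{proposition}\label{test}
For each $\xi$ there are a Banach space $W$ and a $\xi$-tower in $W$ with the following property. For every Orlicz function $\psi$ there is an operator $A_\psi:W\to Y_\psi$ such that
$$\|A_\psi\|\le\|e_1\|_\psi,\qquad\varrho_\xi(\sigma,A_\psi)\le\psi(\sigma),\qquad\Bigl\|A_\psi\sum_ia_iz_i^\tau\Bigr\|\ge\|a\|_\psi$$
for all $\sigma\ge0$, all infinite $\tau$, and all $a\in c_{00}$. If $\xi$ is countable, then $W$ and $Y_\psi$ are separable.
\end{proposition}

\begin{proof}
Let $L=[0,\omega^{\omega^\xi})$, and let $\Sigma$ be the discrete set of finite, possibly empty, sequences in $L$. Let $W=\ell_1(\Sigma,C_0(L))$, regarded as a space of functions on $\Sigma\times L$. A \emph{path} is a sequence of points $p_i=((\alpha_1,\ldots,\alpha_{i-1}),\alpha_i)$, where $(\alpha_i)\in L^\nn$. Let $Y_\psi$ be the completion of $W$ under the norm
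$$y\mapsto\sup\{\|(y(p_i))_i\|_\psi:(p_i)\text{ a path}\},$$
and let $A_\psi$ be the formal identity. Since $\sum_i|y(p_i)|\le\|y\|_W$, we have $\|A_\psi\|\le\|e_1\|_\psi$.

To estimate the modulus, we may take $y\in B_{Y_\psi}$ supported in a compact set $H\subset\Sigma\times L$. Then $H^{(\omega^\xi)}=\varnothing$, and there is $N$ such that each path has at most $N$ points in $H$. Let $(x_s)$ be a $\xi$-tree in $B_W$, and fix a path. The sequences $a=(y(p_i))_i$ and $b=(1_{\{p_i\notin H\}}\bar x_t(p_i))_i$ are disjointly supported, with $\sum_i\psi(|a_i|)\le1$ and $\sum_i|b_i|\le1$. By convexity and \eqref{lux}, $\|a+\sigma b\|_\psi\le1+\psi(\sigma)$. Hence
$$\|y+\sigma A_\psi\bar x_t\|\le1+\psi(\sigma)+\sigma N\|e_1\|_\psi\max_H|\bar x_t|.$$
The last term tends to $0$ by Lemma \ref{vanish}.

For the tower we use nested ordinal intervals, as in \cite[Section 6]{C}. Suppose that $s\in\Gamma_\xi.\nn$ has labels $n_1,\ldots,n_k$, and that its non-empty initial segments have ranks $\gamma_1>\cdots>\gamma_k$. Put $\beta=\omega^{\gamma_1}n_1+\cdots+\omega^{\gamma_k}n_k$, and let $f_s$ be the indicator of $(\beta,\beta+\omega^{\gamma_k}]$. These intervals decrease along branches, and they are pairwise disjoint as the last label varies. So $(f_s)$ is a $\xi$-tree in $B_{C_0(L)}$, and for each maximal $t$ there is $\alpha_t\in L$ with $f_s(\alpha_t)=1$ for all $s\le t$.

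Let $x_{(t_1,\ldots,t_n),s}$ be $f_s$ placed in the coordinate $(\alpha_{t_1},\ldots,\alpha_{t_n})$. For $\tau=(t_i)$, the values of $\sum_ia_iz_i^\tau$ along the path given by $(\alpha_{t_i})$ are exactly the $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Assume (i). By Theorem \ref{A}, it applies to $A_\ph$. So $A_\ph=RQ$, where $Q:W\to Z$ has norm $1$ and $Z$ is $\xi$-$\ph$-AUS. Apply Theorem \ref{A} to $I_Z$ and the image of the tower under $Q$. This gives $C$ and an infinite $\tau$ such that
$$\|R\|^{-1}\|a\|_\ph\le\Bigl\|\sum_ia_iQz_i^\tau\Bigr\|\le C\|a\|_\ph\qquad(a\in c_{00}).$$
Thus $h_\ph$ embeds in $Z$, and (ii) follows.

If (ii) holds, then $h_\ph$ is Asplund and contains no copy of $\ell_1$. If in addition $\xi=0$, then (M) follows from Lemma \ref{orlicz}(ii).
\end{proof}

\begin{rem}\label{sharp}
Let $A:W\to\mathbb K\oplus_1Y_\ph$ be given by $Ax=(0,A_\ph x)$. The proof of Theorem \ref{A} shows that $A$ has $\xi$-$h_\ph$ upper tree estimates with constant $3$. For $\ee\le1$, part (iv) of that theorem therefore gives a modulus at most $\ee\ph(6\sigma/\ee)$.

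On the other hand, let $\varrho$ be the modulus of $A$ for any norm with $\|\cdot\|\le|\cdot|\le(1+\ee)\|\cdot\|$. We claim that
$$\varrho(\sigma)\ge\frac\ee2\,\ph\Bigl(\frac\sigma{2\ee}\Bigr)\qquad(0<\sigma\le\ee\le1).$$
We may assume that $c=\ph(\sigma/2\ee)>0$. Choose an integer $n$ with $1\le nc\le2$, so that $\sigma\|e_1+\cdots+e_n\|_\ph\ge2\ee$. For each $\delta>0$, $n$ applications of Lemma \ref{step}(i) give $\tau$ with
$$1+2\ee\le\Bigl|(1,0)+\sigma A\sum_{i=1}^nz_i^\tau\Bigr|\le1+\ee+n\varrho(\sigma)+\delta.$$
Hence $\varrho(\sigma)\ge\ee/n\ge\ee c/2$.
\end{rem}

\subsection{Non-separable domains}

\begin{proof}[Proof of Theorem \ref{D}(i)]
For $m\in\nn$, let $\psi_m(\sigma)=\int_0^\sigma\min\{\ph(u)/u,1/m\}\,du$. This is an Orlicz function with $\psi_m(\sigma)\le\min\{\ph(\sigma),\sigma/m\}$, so $\|A_{\psi_m}\|\le1/m$. Choose $b_m\in(0,1]$ with $\ph(b_m)=b_m/m$. Then $\psi_m(2b_m)\ge\ph(b_m)$, and hence $\psi_m(4b_m)\ge2\ph(b_m)$. If $a^m$ consists of $\lfloor1/\ph(b_m)\rfloor$ entries equal to $b_m$, it follows that
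$$\|a^m\|_\ph\le1\qquad\text{and}\qquad\|a^m\|_{\psi_m}\ge1/4.$$

Let $A:\ell_\infty(W)\to(\bigoplus_mY_{\psi_m})_{c_0}$ be the diagonal operator with entries $A_{\psi_m}$. Its range is separable if $\xi$ is countable. If $y=(y_m)$ has norm at most $1$, then $\|y_m\|+\sigma/m\le1$ for all but finitely many $m$. Applying \eqref{rho} in each of the remaining coordinates, we get $\varrho_\xi(\sigma,A)\le\ph(\sigma)$.

Suppose that $A=RQ$ is a factorization through a $\xi$-$\ph$-AUS space $Z$, and let $Q_m$ be the restriction of $Q$ to the $m$th copy of $W$. The space $Z$ contains no copy of $\ell_\infty$. By Rosenthal's theorem \cite{Ro}, every operator $T:\ell_\infty\to Z$ therefore satisfies $\|Te_m\|\to0$. Apply this to $Tc=Q((c_mw_m)_m)$, where $w_m\in B_W$ and $\|Q_mw_m\|\ge\|Q_m\|/2$. We obtain $\|Q_m\|\to0$.

Let $C$ be a constant for the $\xi$-$h_\ph$ upper tree estimates of $I_Z$, and consider the tower of Proposition \ref{test}. For each $m$ there is $\tau$ such that
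$$\tfrac14\le\|a^m\|_{\psi_m}\le\Bigl\|RQ_m\sum_ia_i^mz_i^\tau\Bigr\|\le C\|R\|\|Q_m\|.$$
This is a contradiction.
\end{proof}

The last example is a space of continuous functions on a tree, of the type whose renormings were studied by Haydon \cite{H}.

\begin{proposition}\label{rigid}
For every $\xi$ and every $1<\lambda<2$ there is a $\xi$-AUF space $X$ such that, for every equivalent norm $|\cdot|$ on $X$ and all $\sigma\ge0$,
$$\varrho_\xi(\sigma,(X,|\cdot|))\ge\sigma/24-(1-\lambda^{-1}).$$
\end{proposition}

\begin{proof}
Let $\Omega=\omega^{\omega^{\xi+1}}$, and let $T$ be the set of all functions $x:\beta\to\nn$ with $\beta<\Omega$. Declare each chain $[\varnothing,x]=\{x|_\gamma:\gamma\le\beta\}$ to be open and to carry its order topology. Then $T$ is locally compact and Hausdorff, and each compact subset is covered by finitely many such chains. For integers $j\ge0$, put $I_j=[0,\Omega)^{(\omega^\xi j)}$ and $T_j=T^{(\omega^\xi j)}$. The set $T_j$ consists of the functions whose domain belongs to $I_j$, and a compact set meets only finitely many $T_j$. Let $X$ be the completion of the compactly supported continuous functions on $T$ under
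$$\|f\|=\sup_{j\ge0}\ \lambda^j\sup_{x\in T_j}|f(x)|.$$
Its elements are again continuous functions on $T$.

Fix $0<\sigma<1-\lambda^{-1}$ and a compactly supported $f\in B_X$. The sets
$$L_j=\{x\in T_j:\lambda^j|f(x)|\ge1-\sigma\}$$
are compact, and almost all of them are empty. On $T_{j+1}$ we have $\lambda^j|f(x)|\le\lambda^{-1}<1-\sigma$, so $L_j^{(\omega^\xi)}\subset L_j\cap T_{j+1}=\varnothing$. Let $(f_s)$ be a $\xi$-tree in $B_X$. By Lemma \ref{vanish}, its means tend to $0$ uniformly on each $L_j$. For $x\in T_j\setminus L_j$ we have $\lambda^j|f(x)+\sigma\bar f_t(x)|\le1$. Hence $\varrho_\xi(\sigma,X)=0$.

Now let $|\cdot|$ be an equivalent norm, with dual norm $|\cdot|_*$. For each $x\in T$, choose a compactly supported $f_x$ in the new unit ball with $|f_x(x)|>|\delta_x|_*/2$. Finitely many chains cover its support, so there is $n(x)\in\nn$ such that $f_x$ vanishes at $x\smallfrown n(x)$ and at all of its extensions. Define $b:\Omega\to\nn$ recursively by $b(\beta)=n(b|_\beta)$, and put $\mu_\beta=\delta_{b|_\beta}$. The map $\beta\mapsto\mu_\beta$ is bounded and weak$^*$-continuous, and
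\begin{equation}\label{free}
|\mu_\beta-\mu_\gamma|_*>|\mu_\beta|_*/2\qquad(\beta<\gamma<\Omega).
\end{equation}

Fix $\lambda<\vartheta\le2$. We claim that there are $j$ and $\beta\in I_{j+1}$ such that $|\mu_\gamma|_*\le\vartheta|\mu_\beta|_*$ for all $\gamma\in I_j$. Suppose not, and start from $\beta_k=\omega^{\omega^\xi k}\in I_k$. In $k$ steps we reach some $\gamma$ with $|\mu_\gamma|_*\ge\vartheta^k|\mu_{\beta_k}|_*$. The indicator of $[\varnothing,b|_{\beta_k}]$ has original norm $\lambda^k$, so $\|\mu_{\beta_k}\|\ge\lambda^{-k}$. Since $(\vartheta/\lambda)^k\to\infty$, this contradicts the boundedness of $(\mu_\gamma)$.

For these $j$ and $\beta$, weak$^*$ lower semicontinuity gives a compact open interval $J\ni\beta$ on which $|\mu_\gamma|_*>|\mu_\beta|_*/2$. The set
$$H=\{\mu_\gamma/(\vartheta|\mu_\beta|_*):\gamma\in J\cap I_j\}$$
lies in the new dual ball. By \eqref{free}, its points are at mutual distance greater than $1/8$, and it is homeomorphic to $J\cap I_j$. The point corresponding to $\beta$ has norm $1/\vartheta$ and belongs to $H^{(\omega^\xi)}$. Lemma \ref{separated} gives $\vartheta^{-1}+\sigma/24\le1+\varrho_\xi(\sigma,(X,|\cdot|))$. Now let $\vartheta$ decrease to $\lambda$.
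\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(ii)]
Choose $\sigma>0$ with $\|(1,C\sigma)\|_p<1+\sigma/48$, and apply Proposition \ref{rigid} with $1-\lambda^{-1}<\sigma/48$.
\end{proof}

\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{orlicz}]
For $0<b\le1$ with $\ph(b)>0$, put $N_b=\lfloor1/\ph(b)\rfloor$, so that $1/2\le N_b\ph(b)\le1$. A \emph{$b$-block} is a vector with $N_b$ entries equal to $b$ and all others zero. It has norm at most $1$.

(i) We first show that there is $0<a_0<1$ with
\begin{equation}\label{nabla}
\ph(a_0b)\le\tfrac12a_0\ph(b)\qquad(0\le b\le1).
\end{equation}
Under (M), it suffices to take $a_0$ with $\ph(Ca_0)\le a_0/2$. In the other case, suppose that there is no such $a_0$. For each $k\ge1$, choose $b_k\in(0,1]$ with $\ph(2^{-k}b_k)>2^{-k-1}\ph(b_k)$. By convexity, $\ph(ab_k)\ge a\ph(b_k)/2>0$ for all $a\ge2^{-k}$. Let $u_k$ be disjoint $b_k$-blocks. If $\sum_k|c_k|=6$, then
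$$\sum_kN_{b_k}\ph(|c_k|b_k)\ge\frac14\sum_{|c_k|\ge2^{-k}}|c_k|>1.$$
So $(u_k)$ is equivalent to the basis of $\ell_1$, contrary to the hypothesis.

Iteration of \eqref{nabla} and convexity give $\ph(ab)\le2^{-k}a\ph(b)$ for $0\le a\le a_0^k$ and $0\le b\le1$. Given $\delta$, choose $k$ with $2^{-k}\le\delta$ and put $\eta=\delta a_0^k$. For $u_j$ and $c_j$ as in (B),
$$\sum_j\sum_i\ph\bigl(c_j|u_j(i)|/\delta\bigr)\le\sum_j2^{-k}c_j/\delta\le1.$$
This proves (B).

(ii) If $\ph$ vanishes on $[0,c]$ for some $c>0$, then (M) holds with $C=1/c$. Indeed, its left side is $0$ for $a\le c$, while $\ph(Ca)\ge1$ for $a\ge c$.

Otherwise, Theorem \ref{A} shows that the identity of $h_\ph$ has $0$-$h_\ph$ upper tree estimates with some constant $C\ge1$. Fix $a,b\in(0,1]$, and let $(u_j)$ be disjoint $b$-blocks. Since $\ph(\sigma)=o(\sigma)$, we have $\|e_1+\cdots+e_n\|_\ph=o(n)$. By symmetry the basis is weakly null, and so is $(u_j)$. Apply the tree estimates to the $0$-tower $x_{(n_1,\ldots,n_k),n}=u_{n_1+\cdots+n_k+n}$, with $N_a$ coefficients equal to $a$. This gives $N_aN_b\ph(ab/C)\le1$, and hence $\ph(ab/C)\le4\ph(a)\ph(b)$. Thus for $a\le1/C$,
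$$\ph(ab)\le4\ph(Ca)\ph(b)\le\ph(4Ca)\ph(b).$$
For $1/C\le a\le1$, the inequality between the outer terms is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vanish}]
Otherwise there are $c>0$ and, for $t$ in a cofinal set, points $p_t\in L$ with $|\bar x_t(p_t)|\ge2c$. Apply Lemma \ref{stab}(ii) to $h(s,t)=|x_s(p_t)|$. After replacing the tree, we may assume that all the compact sets
$$L_s=\{p\in L:|x_r(p)|\ge c\text{ for all nodes }r\le s\}$$
are non-empty, where $L_\varnothing=L$. We show by induction on $\alpha$ that $L_s\cap L^{(\alpha)}\ne\varnothing$ whenever $\rk(s)\ge\alpha$. For $s=\varnothing$ and $\alpha=\omega^\xi$, this is a contradiction.

The limit case follows from compactness. If $\rk(s)\ge\alpha+1$, then for some $\zeta$ the nodes $s_u=s\smallfrown(\zeta,u)$, $u\in D$, have rank at least $\alpha$. Choose $q_u\in L_{s_u}\cap L^{(\alpha)}$. The net $(x_{s_u})$ tends to $0$ uniformly on finite sets, so $\{q_u:u\in D\}$ is infinite. Any of its accumulation points lies in $L_s\cap L^{(\alpha+1)}$.
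\end{proof}

\begin{proof}[Proof of Lemma \ref{separated}]
Fix $c<\|x^*\|$ and $y\in B_X$ with $\re x^*(y)>c$. Starting from $h_\varnothing=x^*$, we recursively construct a normal $\xi$-tree $(x_s)$ in $B_X$ and functionals $h_s\in H^{(\rk(s))}$ such that
$$\re h_s(y)>c\qquad\text{and}\qquad\re h_s(x_r)>\ee/3\quad\text{for all nodes }r\le s.$$
Then $\|y+\sigma x\|\ge c+\sigma\ee/3$ on the convex hull of every branch, which proves the lemma.

Let $s$ have last label $U$, and put $h=h_{s^-}\in H^{(\rk(s)+1)}$. There is a net $(h_\lambda)$ in $H^{(\rk(s))}\setminus\{h\}$ which converges weak$^*$ to $h$. Choose $u_\lambda\in B_X$ with $\re(h_\lambda-h)(u_\lambda)>\ee$, and pass to a subnet along which $(u_\lambda)$ is weakly Cauchy. We have
$$h_\lambda(u_\lambda-u_\mu)=(h_\lambda-h)(u_\lambda)-(h_\lambda-h)(u_\mu)+h(u_\lambda-u_\mu).$$
Take first $\mu$ and then $\lambda$ sufficiently large. Then $x_s=(u_\lambda-u_\mu)/2$ lies in $U$, the functional $h_s=h_\lambda$ satisfies $\re h_s(x_s)>\ee/3$, and $h_s$ inherits the finitely many strict inequalities required of $h$.
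\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} P. A. H. Brooker, \emph{Asplund operators and the Szlenk index}, J. Operator Theory \textbf{68} (2012), 405--442.

\bibitem{CAlt} R. M. Causey, \emph{An alternate description of the Szlenk index with applications}, Illinois J. Math. \textbf{59} (2015), 359--390.

\bibitem{C3} R. M. Causey, \emph{Power type $\xi$-asymptotically uniformly smooth norms}, arXiv:1608.03666.

\bibitem{C4} R. M. Causey, \emph{Power type asymptotically uniformly smooth and asymptotically uniformly flat norms}, Positivity \textbf{22} (2018); arXiv:1705.05484.

\bibitem{C} R. M. Causey, \emph{Power type $\xi$-asymptotically uniformly smooth and $\xi$-asymptotically uniformly flat norms}, J. Math. Anal. Appl. \textbf{462} (2018); numbering as in arXiv:1705.09834.

\bibitem{C5} R. M. Causey, \emph{Three and a half asymptotic properties}, arXiv:1805.02747.

\bibitem{CD} R. M. Causey, S. J. Dilworth, \emph{$\xi$-asymptotically uniformly smooth, $\xi$-asymptotically uniformly convex, and $(\beta)$ operators}, J. Funct. Anal. \textbf{274} (2018); arXiv:1607.01362.

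\bibitem{CFL} R. M. Causey, A. Fovelle, G. Lancien, \emph{Asymptotic smoothness in Banach spaces, three-space properties and applications}, arXiv:2110.06710.

\bibitem{CN} R. M. Causey, K. Navoyan, \emph{Factorization of Asplund operators}, arXiv:1805.02746.

\bibitem{vD} D. van Dulst, \emph{Equivalent norms and the fixed point property for nonexpansive mappings}, J. London Math. Soc. (2) \textbf{25} (1982), 139--144.

\bibitem{FOSZ} D. Freeman, E. Odell, Th. Schlumprecht, A. Zs\'ak, \emph{Banach spaces of bounded Szlenk index II}, Fund. Math. \textbf{205} (2009), 161--177.

\bibitem{GKL2} G. Godefroy, N. Kalton, G. Lancien, \emph{Subspaces of $c_0(\nn)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. \textbf{10} (2000), 798--820.

\bibitem{GKL} G. Godefroy, N. Kalton, G. Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3895--3918.

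\bibitem{H} R. Haydon, \emph{Trees in renorming theory}, Proc. London Math. Soc. (3) \textbf{78} (1999), 541--584.

\bibitem{KOS} H. Knaust, E. Odell, Th. Schlumprecht, \emph{On asymptotic structure, the Szlenk index and UKK properties in Banach spaces}, Positivity \textbf{3} (1999), 173--199.

\bibitem{LPR} G. Lancien, A. Proch\'azka, M. Raja, \emph{Szlenk indices of convex hulls}, J. Funct. Anal. \textbf{272} (2017), 498--521.

\bibitem{OSZ} E. Odell, Th. Schlumprecht, A. Zs\'ak, \emph{On the structure of asymptotic $\ell_p$ spaces}, arXiv:math/0603063.

\bibitem{P} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem{R} M. Raja, \emph{On weak$^*$ uniformly Kadec--Klee renormings}, Bull. London Math. Soc. \textbf{42} (2010), 221--228.

\bibitem{Ro} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

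\bibitem{Z1} B. Zheng, \emph{On operators which factor through $\ell_p$ or $c_0$}, Studia Math. \textbf{176} (2006), 177--190.

\bibitem{Z2} B. Zheng, \emph{On operators from separable reflexive spaces with asymptotic structure}, Studia Math. \textbf{185} (2008), 87--98.

\end{thebibliography}
\end{document}
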